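# Stretched-Exponential Quality Factors on Marginally Unstable Orbits of Dielectric Mushroom Billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that marginally unstable periodic orbits of dielectric mushroom cavities can carry optical modes. We prove that such orbits give rise to resonances with quality factors $Q\ge\exp(c\sqrt{nkR})$, in either polarization, and we obtain their frequencies in closed form. The result holds for every totally reflected family of odd period in the undeformed mushroom, and for the period-4 family once the underside of the hat is recessed by a specified depth. The bound survives changes of the foot and corners, as well as analytic wall deformations of a fixed fraction of a wavelength, including some that make the classical orbit hyperbolic.

---

The lifetime of light in a dielectric cavity depends on the ray orbits that carry it. Whispering-gallery rays in smooth, strictly convex cavities give quality factors $Q$ that grow faster than any power of the wavenumber [1], and stable periodic orbits support Gaussian modes [2]. Marginally unstable periodic orbits (MUPOs), which form continuous families inside a chaotic sea [3], provide no transverse confinement at the level of rays. For the analogous families in polygonal cavities, semiclassical models give losses that decrease only algebraically [4].

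The mushroom billiard [5] is the standard setting for MUPOs, and their classical dynamics there is well understood [3,6]. Its whispering-gallery rays strike the flat underside of the hat, the undercarriage, almost head on and escape. Andreasen, Cao, Wiersig, and Motter [7] isolated period-4 MUPO modes in simulations of this cavity and found $Q\sim10^4$–$10^5$. The mode patterns withstood rounded corners and rough walls, but $Q$ dropped markedly. To our knowledge, no existence proof, growth law for $Q$, or criterion for robustness has been given for such modes.

This Letter supplies all three. The phase of total internal reflection varies along a MUPO family and acts as a potential for the transverse motion. The idea that this phase, or equivalently the Goos-Hänchen shift, can create stable islands is due to earlier work. Foster, Cook, and Nöckel [8] demonstrated it numerically in a dome cavity, and Unterhinninghofen, Wiersig, and Hentschel [9] did so in elliptical microdisks. Neither work bounds the losses. Here we show, for the full wave equation and with controlled errors, that this mechanism alone makes the losses smaller than any power of the wavelength.

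We consider a semicircular hat of radius $R=1$ and refractive index $n$, with a foot attached along $|x_1|<r$. Put $\kappa=nk$. The field $u$, which is $E_z$ for TM and $H_z$ for TE polarization, obeys

$$(\Delta+\kappa^2)u=0\ \text{ inside},\qquad(\Delta+k^2)u=0\ \text{ outside}.\tag{1}$$

At the wall, $u$ is continuous and $\partial_nu_{\rm in}=\nu\,\partial_nu_{\rm out}$, with $\nu=1$ for TM and $\nu=n^2$ for TE. Equivalently $Pu=k^2u$, where $P=-\mu^{-1}\nabla\cdot a\nabla$, with $(a,\mu)=(1/\nu,n^2/\nu)$ inside and $(1,1)$ outside. This operator is self-adjoint on $L^2(\mu\,dx)$. A resonance $k_*$ is a pole of its continued resolvent, and $Q=\mathrm{Re}\,k_*/(2|\mathrm{Im}\,k_*|)$. A plane wave incident at an angle $\alpha>\theta_c=\sin^{-1}(1/n)$ is reflected with the factor $e^{-i\Phi(\alpha)}$, where

$$\Phi(\alpha)=2\arctan\frac{\nu\Gamma(\alpha)}{\cos\alpha},\qquad\Gamma(\alpha)=\sqrt{\sin^2\alpha-n^{-2}}.\tag{2}$$

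Reflection in the undercarriage unfolds a periodic orbit $\gamma$ of the hat into a polygon inscribed in the unit circle. The polygon has $q$ vertices and winds $p$ times, with $p,q$ coprime and $\beta=\pi p/q<\pi/2$. Its length is $L=2q\sin\beta$, and it is a MUPO when $\cos\beta<r$. There are $q$ reflections on the arc and $2p$ on the undercarriage. Rotating the polygon by an angle $t$ generates the family of $\gamma$.

Let $\alpha_i(t)$ be the incidence angle of the $i$th reflection and $y_i(t)$ its displacement along the wall. We use unfolded polar coordinates $(\rho,\phi)$ and measure the wall coordinate $y$ by $\phi$ on the arc and by $\rho$ on the undercarriage, with $y=0$ at the reflection point of $\gamma$. On the arc, $\alpha_i=\pi/2-\beta$ and $y_i=t$. If a chord crosses the undercarriage at polar angle $\psi_i$ from its midpoint, then

$$\alpha_i(t)=|\psi_i-t|,\qquad y_i(t)=\frac{\cos\beta}{\cos(\psi_i-t)}-\frac{\cos\beta}{\cos\psi_i}.$$

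We call $\gamma$ *admissible* if it avoids the corners and the foot and all $\alpha_i(0)>\theta_c$.

To treat robustness at the same time, we allow the wall to be deformed. For a large integer $N$, put $h=(2\pi N/L)^{-1/2}$, so that $h^2\approx\lambda/2\pi n$ for the modes of vacuum wavelength $\lambda$ constructed below. Near the $i$th reflection, the wall is displaced outward by $h^2g_i(y)$, where $g_i$ is a fixed real-analytic function. The undeformed mushroom has $g_i=0$. Outside a fixed thin neighborhood of $\gamma$, the shape of the cavity is arbitrary within a fixed disk. The total phase lag along the family is

$$W(t)=\sum_iw_i(t),\qquad w_i(t)=\Phi(\alpha_i(t))-2g_i(y_i(t))\cos\alpha_i(t).\tag{3}$$

**Theorem.** *Let $\gamma$ be admissible, with $W'(0)=0$ and $W''(0)<0$. Put $A=q/\sin\beta$ and $B=-W''(0)/2$, and fix an integer $\ell\ge0$. There is a constant $c>0$ such that, for all large $N$, the cavity has a resonance $k_*$ with*

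$$nL\,\mathrm{Re}\,k_*=2\pi N+\frac{q\pi}{2}+W(0)-(2\ell+1)\sqrt{AB}\,h+O(h^{3/2}),\tag{4}$$

$$Q\ge\exp\big(c\sqrt{nR\,\mathrm{Re}\,k_*}\big).\tag{5}$$

*Moreover, there are a real $k$ with $|k-k_*|\le e^{-c/h}$ and a normalized field $u$, supported near $\gamma$, such that*

$$\|(P-k^2)u\|\le e^{-c/h}.\tag{6}$$

*To leading order, $u$ is a Hermite-Gauss beam of order $\ell$ and width $O(h^{1/2})$ along $\gamma$.*

By Duhamel's formula, the time-dependent field launched from $u$ differs from $e^{-ikT}u$ by $O(T^2e^{-c/h})$ at time $T$. It therefore stays on the orbit for stretched-exponentially many round trips. This cannot happen with undeformed Dirichlet walls. By the observability theorem of Ref. [10], a Dirichlet function on the disk that vanishes on a fixed open set touching the boundary obeys $\|(\Delta+\kappa^2)u\|\ge c\|u\|$. Odd reflection transfers this bound to fields supported near $\gamma$.

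The proof assigns a one-dimensional profile to each segment of $\gamma$, solves each reflection with exponentially small error, and closes the round trip. We let $\kappa$ vary in the window $|\kappa-h^{-2}|\le(q\pi/2+|W(0)|+1)/L$ and put $M=\kappa\cos\beta$. The positive constants $c,C$ may change from line to line. A quantity is *negligible*, written $\simeq0$, if it is uniformly $O(e^{-c/h})$. Each derivative of the fields below is bounded by a power of $1/h$, so by interpolation the derivatives of a negligible field are negligible. We fix a small $\eta$ such that the analytic functions that occur are holomorphic and bounded for arguments of modulus below $2\eta$. We then fix a much smaller $\delta$.

We begin with the profiles. Let $\xi=-ih\partial_t$. Let $e_j$ be the normalized eigenfunctions of $A\xi^2+Bt^2$, with eigenvalues $(2j+1)h\sqrt{AB}$, and define $\mathcal Ne_j=je_j$. Truncating an oscillator expansion at order $1/h$ is a known route to exponential accuracy [11]. Accordingly, let $V$ be the span of $e_0,\dots,e_K$, with $K=\lfloor\delta/h\rfloor$ and norm $\|f\|_*=\|e^{\mathcal N}f\|_{L^2}$. A *profile* is an $f\in V$ with $\|f\|_*=O(1)$.

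Let $\hat t$ and $\hat\xi$ be the compressions of $t$ and $\xi$ to $V$. Since $t$ and $\xi$ are $\sqrt h$ times fixed combinations of the ladder operators,

$$\|\hat tf\|_*+\|\hat\xi f\|_*\le C\big\|[h(\mathcal N+1)]^{1/2}f\big\|_*\le C\sqrt\delta\,\|f\|_*.\tag{7}$$

Also, $(t-\hat t)f$ and $(\xi-\hat\xi)f$ are multiples of $e_{K+1}$ with coefficient $O(e^{-K})$, hence negligible. Write $f(t)=\int\tilde f(\xi)e^{i\xi t/h}d\xi$. The Cauchy-Schwarz inequality and Mehler's formula for $\sum_je^{-2j}|e_j(\sigma)|^2$ give, for complex $\sigma$,

$$|f(\sigma)|+h^{1/2}|\tilde f(\sigma)|\le Ch^{-1/4}\|f\|_*\,e^{[-c(\mathrm{Re}\,\sigma)^2+C(\mathrm{Im}\,\sigma)^2]/h}.\tag{8}$$

Two rules follow.

(i) *Nonstationary phase.* Let $G$ and $S$ be holomorphic and bounded, with $\mathrm{Im}\,S\ge0$ on the real axis and $\mathrm{Re}\,S'(0)$ bounded away from zero. For $\tau\ge1/h$,

$$\int_{-\eta}^{\eta}f\,G\,e^{i\tau S}d\sigma\simeq0,$$

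and the same holds for $\tilde f$. Indeed, Eq. (8) lets us shrink the range to an interval $[-\eta',\eta']$ on which $\mathrm{Re}\,S'$ stays away from zero. Shift this interval by a small fixed distance $s$ toward the side where $\mathrm{Im}\,S$ increases. Up to powers of $h$, the shifted interval contributes $e^{(Cs^2-cs)/h}$ and the two ends contribute $e^{(Cs^2-c\eta'^2)/h}$.

(ii) *Substitution.* Let $\mathcal T$ be a linear map from $V$ to functions of $y\in[-\eta,\eta]$, with norm $O(h^{-C})$. Suppose that $y\mathcal Tf\simeq\mathcal T\hat yf$ for all profiles, where $\hat y$ is a matrix with $\|\hat y\|_*\le\eta$. Then $G(y)\mathcal Tf\simeq\mathcal TG(\hat y)f$ for $G$ holomorphic and bounded on $|y|<2\eta$. Indeed, telescoping bounds $y^d\mathcal Tf-\mathcal T\hat y^df$ by $Cd\eta^{d-1}e^{-c/h}$, and we sum the Taylor series. In particular, $G(t)f\simeq G(\hat t)f$ for $|t|\le\eta$, and likewise for $\xi$ on the Fourier side.

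We next turn profiles into beams. For a chord of the polygon, let $\psi$ be the polar angle measured from its midpoint, and set

$$\mathcal Bf=\int_{-\eta}^{\eta}f(t)\,e^{iMt+i\kappa\rho\sin(\psi-t)}\,dt.\tag{9}$$

For parts of the polygon below the axis we take the mirror image. Being a superposition of plane waves, $\mathcal Bf$ solves the interior equation exactly. The derivative of the phase at $t=0$ is $\kappa(\cos\beta-\rho\cos\psi)$. By (i), the beam is negligible at any fixed distance from the line of the chord.

We also need the beam in terms of cylindrical waves. Take $|\psi|\le\pi/2$ and $\rho$ above and away from $\cos\beta$, and put $m=M+\xi/h$. By Eq. (8) we may extend the range in Eq. (9) to $[\psi-\pi,\psi+\pi]$ and restrict $\tilde f$ to $|\xi|\le\eta$. Schläfli's integral [12] evaluates the $t$ integral of each Fourier component as

$$e^{im\psi}\Big[2\pi J_m(\kappa\rho)+2\sin(m\pi)\int_0^\infty e^{-\kappa\rho\sinh s-ms}ds\Big].$$

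The second term carries the phases $e^{i\xi(\psi\pm\pi)/h}$ and is negligible by (i). With $H^\pm_m$ the Hankel functions of the first and second kind, this leaves

$$\mathcal Bf\simeq\pi\int_{-\eta}^\eta\tilde f(\xi)\,e^{im\psi}\big[H_m^+(\kappa\rho)+H_m^-(\kappa\rho)\big]d\xi.\tag{10}$$

Debye's formulas [12] read

$$H_m^\pm(x)\sim\frac{\sqrt{2/\pi}}{(x^2-m^2)^{1/4}}\,e^{\pm i[\sqrt{x^2-m^2}-m\arccos(m/x)-\pi/4]},\qquad m<x,$$

$$Y_m(x)\sim-\frac{\sqrt{2/\pi}}{(m^2-x^2)^{1/4}}\,e^{m\,\mathrm{arccosh}(m/x)-\sqrt{m^2-x^2}},\qquad m>x.$$

Away from $m=x$, they hold with relative error $O(1/x)$ uniformly in complex neighborhoods of these real ranges, and they may be differentiated. With $\beta_\rho=\arccos(\cos\beta/\rho)$ they give

$$H_m^\pm(\kappa\rho)=H_M^\pm(\kappa\rho)\,e^{\mp i\xi\beta_\rho/h}\,[1+O(|\xi|^2+h)].$$

By (i), only the $H^+$ term of Eq. (10) matters on the half of the chord that approaches the arc, and only the $H^-$ term on the other half. On the approaching half,

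$$\mathcal Bf=\pi H_M^+(\kappa\rho)\,e^{iM\psi}\big[f(\psi-\beta_\rho)+O(h^{3/4})\big].\tag{11}$$

The same formula, multiplied by $i\kappa\sin\beta_\rho$, holds for $\partial_\rho\mathcal Bf$.

We now solve a single reflection. Let $z$ be the outward normal coordinate of the undeformed wall. On the undercarriage and on the arc, respectively, define

$$\mathcal Tf(y)=\int_{-\eta}^\eta f(t)\,e^{iMt+i\kappa\rho\sin(\psi_i-t)}dt,\qquad\mathcal Tf(y)=\int_{-\eta}^\eta\tilde f(\xi)\,e^{imy}d\xi,$$

where $\rho=\cos\beta/\cos\psi_i+y$ in the first expression. The incident ($+$) and reflected ($-$) beams, and an exterior evanescent wave, are obtained by inserting the following factors into the integrand:

$$e^{\pm i\kappa z\cos\alpha_i(t)}\quad\text{and}\quad e^{-\kappa z\Gamma(\alpha_i(t))}\qquad\text{(undercarriage)},$$

$$\pi e^{\pm im\beta}H_m^\pm(\kappa\rho)\quad\text{and}\quad\Big(\frac{2\pi}{\kappa\sin\beta}\Big)^{1/2}\frac{Y_m(k\rho)}{Y_m(k)}\qquad\text{(arc)}.$$

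On the arc, this description of the beams holds up to negligible terms by Eq. (10).

The evanescent waves solve the exterior equation exactly. Admissibility bounds their factors by $Ce^{-c\kappa z}$ near the wall, on the arc even for complex $\xi$. Together with (i), this makes them negligible at any fixed small distance from the reflection point.

Let $\sigma$ denote the integration variable, $t$ or $\xi$. On the deformed wall $z=h^2g_i(y)$, the three factors become holomorphic functions $G_\pm(y,\sigma)$ and $G_0(y,\sigma)$. On the arc we remove the common constant $(2\pi/\kappa\sin\beta)^{1/2}$. Applying $\kappa^{-1}\partial_n$ to the waves gives functions $G_\pm'$ and $G_0'$. Taylor expansion, with Debye's formulas on the arc, yields

$$\begin{aligned}G_\pm&=e^{\pm ig_i(y)\cos\alpha_i}E^{\pm1},&G_\pm'&=\pm i\cos\alpha_i\,G_\pm,\\G_0&=e^{-g_i(y)\Gamma(\alpha_i)},&G_0'&=-\Gamma(\alpha_i)\,G_0.\end{aligned}\tag{12}$$

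On the undercarriage, $E=1$ and the corrections to Eq. (12) are $O(h^2)$. On the arc,

$$E(\xi)=\exp i\Big[\kappa\sin\beta-\frac\pi4+\frac{\xi^2}{2\sin\beta}\Big],$$

and the corrections are $O(h|\xi|+h^2)$. All corrections are holomorphic.

The dependence on $y$ can be moved onto the profile. On the arc, $\mathcal Tf\simeq e^{iMy}f(y)$, so $y\mathcal Tf\simeq\mathcal T\hat yf$ with $\hat y=\hat t$. On the undercarriage, the $t$ derivative of the phase is $-\kappa\cos(\psi_i-t)[y-y_i(t)]$. One integration by parts, whose end terms are negligible by Eq. (8), gives the same relation with

$$\hat y=y_i(\hat t)+(\kappa h)^{-1}\hat\xi\,\sec(\psi_i-\hat t).\tag{13}$$

We apply (ii) first in $\sigma$ and then in $y$. Inserting a factor $G=\sum G_{jl}y^j\sigma^l$ into the integrand is thus equivalent, up to negligible terms, to replacing $f$ by $\hat Gf$, where $\hat G=\sum G_{jl}\hat y^j\hat\sigma^l$. Both boundary conditions therefore hold up to negligible errors if the incident, reflected, and evanescent profiles $f,f_-,f_0$ satisfy

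$$\hat G_+f+\hat G_-f_-=\hat G_0f_0,\qquad\hat G_+'f+\hat G_-'f_-=\nu\hat G_0'f_0.\tag{14}$$

To solve this system, consider power series in the noncommuting variables $\hat t,\hat\xi$ whose coefficients of degree $d$ have moduli summing to at most $C^{d+1}$, with $C$ independent of $h$ and $\delta$. By Eq. (7), they converge in $\|\cdot\|_*$ for small $\delta$. Comparison with majorant series shows that this class is closed under sums, products, and holomorphic functions of series without constant term. It is also closed under inversion of $2\times2$ matrices whose constant term is uniformly invertible.

Call a series *minor* if it is $h$ times a series without constant term, plus $h^2$ times any series. Minor series form an ideal. They include the corrections to Eq. (12) and the second term of Eq. (13).

When minor terms are dropped, Eq. (14) is the scalar Fresnel problem for $\hat G_-f_-$ and $\hat G_0f_0$. Its coefficients are functions of $\hat t$ alone, and its determinant is proportional to $\cos\alpha_i+i\nu\Gamma\ne0$. Hence the full system has a series solution. The vectors $f_-$ and $f_0$ are profiles, and $f_-=F_if$ with

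$$F_i=E(\hat\xi)\,e^{-iw_i(\hat t)}\,E(\hat\xi)+\text{minor}.\tag{15}$$

After all $q+2p$ reflections, the chord has turned by $2\pi p$ and Eq. (9) returns to its original form. The round trip is therefore $U=F_{q+2p}\cdots F_1$. The terms linear in $\hat t$ cancel because $W'(0)=0$. With $\Theta=\kappa L-q\pi/2-W(0)$,

$$e^{-i\Theta}U=1+i(A\hat\xi^2+B\hat t^2)+(\text{terms of degree}\ge3)+\text{minor}.$$

Here $A\hat\xi^2+B\hat t^2=h\sqrt{AB}\,D$, with $D=\mathrm{diag}(1,3,\dots,2K-1,K)$. Each factor $\hat t$ or $\hat\xi$ shifts the oscillator index by one. By Eq. (7), a monomial of degree $d\ge3$ applied to $f$ thus has norm at most $C(C\sqrt\delta)^{d-3}\|[h(\mathcal N+1)]^{3/2}f\|_*$. The minor terms obey the same bound with $d=3$. Summing over $d$ gives

$$e^{-i\Theta}U=1+ih\sqrt{AB}\,(D+Z),$$

$$\|Zf\|_*\le C\sqrt h\,\|(\mathcal N+1)^{3/2}f\|_*\le C\sqrt\delta\,\|(\mathcal N+1)f\|_*.\tag{16}$$

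On the circle $|\zeta-(2\ell+1)|=1$, the operator $(\mathcal N+1)(D-\zeta)^{-1}$ is bounded by a constant that depends only on $\ell$, once $K$ is large. For small $\delta$ we therefore have $\|Z(D-\zeta)^{-1}\|_*\le1/2$ there. The spectral projector $\Pi$ of $D+Z$ for this circle then has rank one and is continuous in $\kappa$. Since $\|Ze_\ell\|_*=O(\sqrt h)$, the eigenvector $f=\Pi e_\ell$ satisfies $\|f-e_\ell\|_*=O(\sqrt h)$. Its eigenvalue under $U$ is

$$\Lambda=e^{i\Theta}\big[1+i(2\ell+1)\sqrt{AB}\,h+O(h^{3/2})\big].$$

By the intermediate value theorem, some $\kappa$ in our window makes the phase of $\Lambda$ equal to $2\pi N$. We fix this $\kappa$. Then $\Lambda>0$, and $k=\kappa/n$ obeys Eq. (4). The profiles $f,F_1f,F_2F_1f,\dots$ all equal $e_\ell$, up to a constant phase and an error $O(\sqrt h)$.

We assemble the field by giving these profiles to successive segments, starting with a segment that ends on the arc. Inside the cavity we add the beams, each multiplied by a fixed smooth cutoff equal to one near its segment. Outside we add the evanescent waves, each cut off near its reflection point. The line of a segment meets the hat only in that segment, so the cutoffs vary only where the fields are negligible.

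The first segment is entered with profile $\Lambda f$ and left with profile $f$. We therefore multiply its beam $u_0=\mathcal Bf$ by a real function $\chi$ that passes from $\Lambda$ to $1$. The transition takes place on a short stretch of the approaching half of the chord, away from the walls and the other segments, and $\chi$ depends only on $\rho$ there. Such a stretch exists because $\gamma$ meets no wall at normal incidence and so does not retrace itself.

The remaining jumps at the wall are negligible by Eq. (14). We remove them by subtracting a negligible function supported just outside the wall. The resulting field $u$ lies in the domain of $P$, and $(P-k^2)u$ is negligible except on that stretch.

Self-adjointness gives $\mathrm{Im}\langle u,(P-k^2)u\rangle=0$. Inserting $u\simeq\chi u_0$ on the stretch and using Eq. (11), we find

$$0\simeq\int\nabla(\chi^2)\cdot\mathrm{Im}(\bar u_0\nabla u_0)\,dx=(1-\Lambda^2)\,[2\pi+o(1)].$$

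Thus $\Lambda\simeq1$, and $(P-k^2)u$ is negligible everywhere. Equation (11) also gives $\|u\|\ge ch$ and the stated beam shape. Normalizing $u$ proves Eq. (6).

It remains to produce the pole. We use Theorem 3 of Stefanov [13], which builds on Tang and Zworski [14]. Suppose that $\hbar^2P$ is self-adjoint and nonnegative, has locally compact resolvent, and equals $-\hbar^2\Delta$ outside a fixed disk. Suppose also that on a large torus it has at most $C\mathcal E/\hbar^2$ eigenvalues below any $\mathcal E\ge1$. The theorem states that a normalized $u$, supported in a fixed compact set and satisfying $\|(\hbar^2P-1)u\|\le\varepsilon=O(\hbar^\infty)$, forces a resonance of $\hbar^2P$ within

$$C\max(\varepsilon\hbar^{-3},e^{-1/\hbar})\log(1/\hbar)$$

of $1$ when $\hbar$ is small. Since $a$ and $\mu$ are bounded above and below, the hypotheses hold uniformly in $N$, with the eigenvalue bound supplied by the min-max principle. Taking $\hbar=1/k$ and $\varepsilon=e^{-c/h}$ gives $|k_*-k|\le e^{-c/h}$ after decreasing $c$. This proves Eqs. (4) and (5). ∎

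We now apply the theorem, first to the undeformed mushroom. Differentiating Eq. (2) gives

$$\Phi'(\alpha)=2\nu(1-n^{-2})\,\frac{\sin\alpha}{\Gamma}\,\frac{1}{\cos^2\alpha+\nu^2\Gamma^2}.\tag{17}$$

The factor $\sin\alpha/\Gamma$ has a negative derivative, and the last factor is nonincreasing because $\nu\ge1$. Hence $\Phi''<0$ on $(\theta_c,\pi/2)$ for both polarizations.

For odd $q$, the crossing angles $\psi_i$ are the points in $(-\beta,\beta)$ of a lattice with spacing $\pi/q$. One member of the family therefore has

$$\psi_i=\pm\frac{\pi}{2q},\ \pm\frac{3\pi}{2q},\ \dots,\ \pm\frac{(2p-1)\pi}{2q}.$$

For this member $W$ is even in $t$, and $W''(0)=\sum_i\Phi''(|\psi_i|)<0$. It avoids the corners, and its incidence angle on the arc is at least $\pi/2q$. It is thus an admissible MUPO, to which the theorem applies, whenever

$$n\sin\frac{\pi}{2q}>1,\qquad\cos\frac{\pi p}{q}<\frac rR<\frac{\cos(\pi p/q)}{\cos(\pi/2q)}.\tag{18}$$

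For the triangle, Eq. (4) becomes

$$3\sqrt3\,nR\,\mathrm{Re}\,k_*=2\pi N+\frac{3\pi}2+5\Phi(\pi/6)-(2\ell+1)\sqrt{\frac{2\sqrt3\,|\Phi''(\pi/6)|}{nkR}}+O\big((nkR)^{-3/4}\big).$$

The lower bound on $r/R$ in Eq. (18) serves only to place the orbit in the chaotic region. In the semiconductor cavity of Ref. [7], with $n=3.3$ and $r/R=0.73$, the symmetric pentagon is a regular orbit and is admissible. That cavity therefore already has resonances obeying Eq. (5).

The period-4 family of Ref. [7] behaves differently. Its two reflections on the undercarriage share one angle $\alpha<45^\circ$. The phase $W=\mathrm{const}+2\Phi(\alpha)$ increases all the way to the orbit that hits the corner, so the theorem does not apply as it stands.

Recessing the undercarriage by $bh^2\approx b\lambda/2\pi n$ changes the phase to $W=\mathrm{const}+2\Phi(\alpha)+4b\cos\alpha$. Any chosen admissible member then becomes a critical point if

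$$b=\frac{\Phi'(\alpha)}{2\sin\alpha}=\frac{\nu(1-n^{-2})}{\Gamma\,(\cos^2\alpha+\nu^2\Gamma^2)}.\tag{19}$$

This is the same balance between the Goos-Hänchen shift and a mirror offset that selects the V-shaped modes of Ref. [8]. Here $W''=2\Phi''-4b\cos\alpha<0$ automatically, so Eq. (5) holds. Admissible members exist for every $n>\sqrt2$ and $r<R$. Table I includes both materials considered in Ref. [7].

**Table I.** MUPOs covered by the theorem. The entries are evaluations of Eqs. (18) and (19).

| $(p,q)$ | $n$ | $r/R$ | Polarization | Recess |
|---|---|---|---|---|
| $(1,3)$ | $>2$ | $0.500$–$0.577$ | TE, TM | none |
| $(1,5)$ | $>3.24$ | $0.810$–$0.850$ | TE, TM | none |
| $(2,5)$ | $>3.24$ | $0.310$–$0.324$ | TE, TM | none |
| $(1,4)$, $\alpha=30^\circ$ | $3.3$ | $0.73$ | TE | $0.061\lambda$ |
| $(1,4)$, $\alpha=43.5^\circ$ | $1.5$ | $0.75$ | TE | $1.15\lambda$ |

The robustness of these modes follows from the same theorem. Rounding the corners or reshaping the foot, away from $\gamma$, changes neither Eq. (4) nor Eq. (5). A nondegenerate maximum of $W$ also persists, at a nearby admissible orbit, under every analytic change of the $g_i$ that is small in the $C^2$ norm. The threshold does not depend on $\lambda$, so the tolerated amplitude is a fixed fraction of the wavelength.

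As an example, move the undercarriage outward by $bh^2$ for one of the odd-period orbits above. The function $W$ remains even, and $W''(0)<0$ as long as

$$0<b<\frac{\sum_i|\Phi''(|\psi_i|)|}{2\sum_i\cos\psi_i}.\tag{20}$$

The hat is now larger than a half-disk. A flight between two arc reflections by way of the undercarriage exceeds the sum of the two half-chords by $2bh^2\cos\alpha$. By the defocusing criterion [15], every periodic orbit of the hat that meets both walls is then hyperbolic. The classical MUPO family has been destroyed, yet resonances with stretched-exponential $Q$ persist.

The reflection phase thus turns a marginal family of rays into a trap whose lifetime exceeds every power of $nkR$, and Eq. (3) tells how to create and preserve that trap. The result is asymptotic and one-sided. We have not computed $c$, proved a matching upper bound on $Q$, or determined the far field, and we make no quantitative prediction for $Q$ at the cavity sizes simulated in Ref. [7]. Localization is proved for the long-lived field $u$, and not separately for the eigenfunction of each nearby pole.

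---

[1] G. Popov and G. Vodev, Commun. Math. Phys. **207**, 411 (1999).

[2] H. E. Türeci, H. G. L. Schwefel, A. D. Stone, and E. E. Narimanov, Opt. Express **10**, 752 (2002).

[3] E. G. Altmann, A. E. Motter, and H. Kantz, Chaos **15**, 033105 (2005); E. G. Altmann *et al.*, Phys. Rev. E **77**, 016205 (2008).

[4] J. Wiersig, Phys. Rev. A **67**, 023807 (2003); E. Bogomolny *et al.*, Phys. Rev. E **83**, 036208 (2011).

[5] L. A. Bunimovich, Chaos **11**, 802 (2001).

[6] C. P. Dettmann and O. Georgiou, J. Phys. A **44**, 195102 (2011).

[7] J. Andreasen, H. Cao, J. Wiersig, and A. E. Motter, Phys. Rev. Lett. **103**, 154101 (2009); arXiv:0905.4040.

[8] D. H. Foster, A. K. Cook, and J. U. Nöckel, Opt. Lett. **32**, 1764 (2007).

[9] J. Unterhinninghofen, J. Wiersig, and M. Hentschel, Phys. Rev. E **78**, 016201 (2008).

[10] N. Anantharaman, M. Léautaud, and F. Macià, Invent. Math. **206**, 485 (2016); see also arXiv:1504.04234.

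[11] J. H. Toloza, J. Phys. A **34**, 1203 (2001).

[12] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Secs. 6.2, 8.4, and 8.6.

[13] P. Stefanov, Commun. Partial Differ. Equ. **30**, 1843 (2005); arXiv:math-ph/0409020.

[14] S.-H. Tang and M. Zworski, Math. Res. Lett. **5**, 261 (1998).

[15] M. Wojtkowski, Commun. Math. Phys. **105**, 391 (1986).
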